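\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}_\phi}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Denis's Lehmer problem]{Denis's Lehmer problem for Drinfeld modules with a supersingular place}
\author{Claude}
\date{Autonomous unpublished manuscript}

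\begin{abstract}
Let $\phi$ be a Drinfeld module of any rank over a global function field $K$, with at least one place of potentially
supersingular reduction. We show that the canonical height of a non-torsion point $x$ of degree $D$ over $K$ satisfies
$$\hh(x)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log D}\bigr).$$
For these modules this establishes the exponent $1$ predicted by Denis's analogue of Lehmer's conjecture. In generic
characteristic, that exponent was known only under complex multiplication or a density hypothesis on supersingular primes.
The theorem applies to every Drinfeld $\FF_q[T]$-module of rank two over $\FF_q(T)$ when $q$ is even, and to a set of density one when
$q$ is odd. Inseparable points are included, and the degree may be taken over a large infinite extension of $K$. In finite
characteristic the exponential factor can be removed.
\end{abstract}

\maketitle
\tableofcontents

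\section{Introduction}

Let $K$ be a global function field containing $\FF_q$, and let $A$ be the ring of functions on a smooth projective curve
over $\FF_q$ that are regular outside one closed point. Let $\phi\colon a\mapsto\phi_a$ be a Drinfeld $A$-module over $K$ of
positive rank. We view $\phi_a$ as an additive polynomial in $X$, and write $\tau$ for $X^q$. The module has \emph{generic
characteristic} if $a\mapsto\phi_a'(0)$ is injective, and \emph{finite characteristic} otherwise. Denis \cite{Den} introduced
the canonical height
$$\hh(x)=\lim_{n\to\infty}\frac{h(\phi_{a^n}(x))}{\deg\phi_{a^n}},$$
where $h$ is the Weil height and $a\in A$ is any non-constant element, and showed that it vanishes exactly on the torsion
points. His analogue of Lehmer's conjecture, in the general form of \cite[Conj.~1.1]{Ghi}, predicts a constant $c(\phi,K)>0$
with
\begin{equation}\label{eq:denis}
\hh(x)\ \ge\ \frac{c(\phi,K)}{D},\qquad D=[K(x):K],
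\end{equation}
for all non-torsion $x\in\Kbar$.

Denis proved \eqref{eq:denis} up to a power of $\log D$ for separable points of the Carlitz module, by the method of
Dobrowolski \cite{Dob}. This method needs lifts of Frobenius at many primes. Demangos \cite{Dem} extended it to modules with a
positive density of supersingular primes, and Bosser and Galateau \cite{BG} improved the estimates for modules with complex
multiplication. For an arbitrary module, \cite{BG} gives a bound of polynomial decay in $D$. It also proves \eqref{eq:denis}
for purely inseparable points, provided that $\phi$ has one supersingular prime. Bounds for local heights are due to Ghioca
\cite{Ghi}, and bounds in abelian and related extensions to David and Pacheco \cite{DP} and Bauch\`ere \cite{Bau}.

Over number fields, Mello recently obtained the exponent $1+o(1)$ for polynomials that lift Frobenius at one prime
\cite{M1} and for elliptic curves with a supersingular prime \cite{M2}. We obtain it for all points, separable or not, of
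the following Drinfeld modules.

\begin{definition}\label{def:ss}
The module $\phi$ is \emph{supersingular} at a place $v$ of $K$ if, for some non-constant $a\in A$, the leading coefficient of
$\phi_a$ is a unit at $v$ and all its other coefficients vanish at $v$. It \emph{has a potentially supersingular place} if, over
some finite extension of $K$, it is isomorphic to a module that is supersingular at some place.
\end{definition}

The first condition holds at a place of good supersingular reduction in the usual sense: take for $a$ a generator of a
power of the characteristic of the reduction.

\begin{mainthm}\label{thm:main}
Suppose that $\phi$ has a potentially supersingular place. There are $c_1,c_2>0$, depending only on $\phi$ and $K$, with the
following property. Let $x\in\Kbar$ be a non-torsion point of degree $D$ and separable degree $N$ over $K$. Then
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
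\item $\displaystyle\hh(x)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log N}\bigr)$;
\item $\displaystyle\hh(x)\ \ge\ \frac{c_1}{D}$ \ if $\phi$ has finite characteristic.
\end{enumerate}
\end{mainthm}

As $N\le D$, part (i) gives $\hh(x)\gg_\varepsilon D^{-1-\varepsilon}$ for every $\varepsilon>0$. No exponent smaller than $1$ is
possible: if $y\in K$ is non-torsion and $\phi_{a^n}(x)=y$, then $\hh(x)\le\hh(y)/D$, and $D\to\infty$ with $n$. The case $N=1$
recovers the theorem of Bosser and Galateau on purely inseparable points.

In rank two the hypothesis is mild. Brown \cite{Bro} showed that most such modules over $\FF_q(T)$ have infinitely many
supersingular primes. We need only one, and a direct argument gives the following.

\begin{mainthm}\label{thm:ranktwo}
Let $A=\FF_q[T]$, $K=\FF_q(T)$ and $\phi_T=T+g\tau+\Delta\tau^2$, with $g\in K$ and $\Delta\in K^\times$. The bound of Theorem
\ref{thm:main}\textup{(i)} holds
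\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item for all $(g,\Delta)$, if $q$ is even;
\item for a set of pairs $(g,\Delta)\in A^2$ of density one, for every $q$.
\end{enumerate}
\end{mainthm}

Density is measured among the pairs of degree less than $n$, as $n\to\infty$. These results fall short of the full conjecture
\eqref{eq:denis} in two respects. In generic characteristic we do not remove the factor $\exp(-c_2\sqrt{\log N})$. We also
prove nothing for modules without a potentially supersingular place, and Poonen \cite{Poo} has constructed modules with no
supersingular primes.

Theorem \ref{thm:main} is a special case of a relative statement. After a finite extension of $K$ and an isomorphism (Lemma
\ref{lem:normal}), there are a place $v$, with residue field $k_v$, and a non-constant $a\in A$ such that
\begin{equation}\label{eq:H}
f=\phi_a\text{ is monic of degree }d,\qquad f\equiv X^d\pmod v,\qquad d\text{ is a power of }\#k_v.
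\end{equation}

\begin{definition}\label{def:adm}
Assume \eqref{eq:H}. A Galois extension $F/K$, possibly infinite, is \emph{admissible} if it is unramified at $v$, and the
Frobenius element above $v$ that induces $z\mapsto z^d$ on the residue field is central in $\Gal(F/K)$.
\end{definition}

\begin{mainthm}\label{thm:rel}
Assume \eqref{eq:H}, and let $F/K$ be admissible. Both parts of Theorem \ref{thm:main} hold when $D$ and $N$ are the degree
and the separable degree of $x$ over $F$, with constants independent of $F$. One may take for $F$ the field generated by all
abelian extensions of $K$ unramified at $v$ and all torsion points of $\phi$ of order prime to $a$.
\end{mainthm}

The constants are explicit (Proposition \ref{prop:explicit}). Here is one family in every rank.

\begin{mainthm}\label{thm:example}
Let $K=\FF_q(T)$ and $\phi_T=T+T\tau+\tau^r$ with $r\ge2$. Put $d=q^r$ and normalise the height by $h(T)=1$. Every non-torsion
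$x\in\Kbar$ of degree $D$ over $K$ satisfies
$$\hh(x)\ \ge\ \frac1{32\,D}\;d^{-13-7\sqrt{\log_dD}}.$$
\end{mainthm}

We now describe the proof. The product formula limits how close the points of a finite set of small height can be at $v$.
We apply this to two sets. The first consists of conjugates of $L+1$ consecutive iterates of $x$ under $f$. The iterates of
index $i$ and $j>i$ satisfy a congruence of order $i+1$ at $v$, and these congruences outweigh the error term once $L^2$ is
large compared with $\log N$. This requires the number of conjugates to be constant along the iterates used. The second set
consists of the conjugates of the iterate at which this number drops for the last time. A late drop forces many conjugates
of $x$ to be highly ramified at $v$, hence to cluster, and this bounds the cost of waiting for the last drop.

Both of these devices are due to Mello \cite[\S\S5, 8]{M1}, who uses them over number fields. The energy inequality is of
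the type proved by Baker \cite{Bak} and Benedetto \cite{Ben}, and central Frobenius elements are used in height bounds in
\cite{ADZ,Bau}. Three further points arise here. An inseparable point has fewer conjugates than its ramification would
suggest, and we compensate for this by iterating further (Lemma \ref{lem:depth}). Over an admissible field, the $i$-th
iterate has to be twisted by the $i$-th power of the inverse Frobenius. In finite characteristic, the error term of the energy
inequality is bounded (Lemma \ref{lem:finitechar}). We give complete proofs of all these steps.

Section \ref{sec:prelim} fixes notation, Section \ref{sec:energy} proves the energy inequality, and Section \ref{sec:local}
contains the estimates at $v$. The two sets above are treated in Sections \ref{sec:window} and \ref{sec:drop}. Theorems
\ref{thm:main} and \ref{thm:rel} are proved in Section \ref{sec:proof}, and Theorems \ref{thm:ranktwo} and \ref{thm:example}
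in Section \ref{sec:examples}.

\section{Drinfeld modules: setting and preliminaries}\label{sec:prelim}

In this section we normalise the heights, reduce to the situation \eqref{eq:H}, and decompose $\hh$ into local terms.

For a place $w$ of $K$ put $\log|z|_w=-\deg(w)\ord_w(z)$, where $\deg(w)$ is the degree of the residue field over $\FF_q$. Fix an
extension of each $|\cdot|_w$ to $\Kbar$. Let $G=\Aut(\Kbar/K)$, with its Haar probability measure $dg$. For $z\in\Kbar^\times$,
separable over $K$ or not,
\begin{equation}\label{eq:product}
\sum_w\int_G\log|gz|_w\,dg=0,\qquad h(z)=\sum_w\int_G\log^+|gz|_w\,dg.
\end{equation}
The first identity is the product formula for the norm of $z$, and the second fixes our normalisation of $h$. Every integral
over $G$ below is a finite average.

A supersingular place can always be brought into the form \eqref{eq:H}.

\begin{lemma}\label{lem:normal}
It suffices to prove Theorem \ref{thm:main} under the assumption \eqref{eq:H}.
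\end{lemma}

\begin{proof}
Replacing $K$ by a finite extension multiplies the heights by a constant, and increases neither $D$ nor $N$. Replacing $\phi$
by $u\phi u^{-1}$ and $x$ by $ux$, with $u\in K^\times$, preserves the degrees and the canonical height. So we may assume that
$\phi$ is supersingular at $v$, with $a$ as in Definition \ref{def:ss}. Let $d=\deg\phi_a$, and adjoin an element $u$ such that
$u^{d-1}$ is the leading coefficient of $\phi_a$. Then $u$ is a unit above $v$, so $u\phi_au^{-1}$ is monic and congruent to $X^d$.
Finally, replace $a$ by $a^s$ with $s=[k_v:\FF_q]$.
\end{proof}

From here until the end of Section \ref{sec:proof} we assume \eqref{eq:H}. Write $f=X^d+\sum_{0<i<d}b_iX^i$, let $f^n$ be the
$n$-th iterate of $f$, and put
$$R_w=\max\Bigl\{1,\max_{0<i<d}|b_i|_w^{1/(d-i)}\Bigr\},\qquad H=\sum_w\log R_w,\qquad
\lambda_w(z)=\lim_{n\to\infty}\frac{\log^+|f^n(z)|_w}{d^n}.$$
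We have $R_w=1$ for almost all $w$, and in particular for $w=v$. If $\phi$ has finite characteristic, then $b_1=\phi_a'(0)$ lies
in a finite field and vanishes at $v$, so $b_1=0$.

The functions $\lambda_w$ are the local canonical heights.

\begin{lemma}\label{lem:local}
For every $z\in\Kbar$ we have $\bigl|\lambda_w(z)-\log^+|z|_w\bigr|\le\log R_w$, and
$$\hh(z)=\sum_w\int_G\lambda_w(gz)\,dg.$$
\end{lemma}

\begin{proof}
We have $|f(z)|_w\le\max\{|z|_w,R_w\}^d$, and $|f(z)|_w=|z|_w^d$ when $|z|_w>R_w$. Thus $\lambda_w(z)=\log|z|_w$ if $|z|_w>R_w$, and
$0\le\lambda_w(z)\le\log R_w$ otherwise. This is the first claim. The right side of the second claim therefore differs from
$h(z)$ by at most $H$. It is multiplied by $d$ when $z$ is replaced by $f(z)$, so it equals $\hh(z)$.
\end{proof}

\section{The energy inequality}\label{sec:energy}

In this section we bound the total proximity at $v$ of the points of a finite set in terms of their canonical heights.

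From now on $v$ also denotes the chosen valuation on $\Kbar$, normalised by $v(K^\times)=\ZZ$, and $v^+=\max\{v,0\}$. For a finite
set $Z\subset\Kbar$, not necessarily stable under $G$, define
$$\EE(Z)=\int_G\ \sum_{z\ne z'\in gZ}v^+(z-z')\,dg.$$
Sums over pairs are always over ordered pairs. For $n\ge1$ put
$$\Lambda(n)=\begin{cases}2dH\,(1+\log_dn)&\text{in generic characteristic,}\\ dH&\text{in finite characteristic.}\end{cases}$$

We begin with the standard estimate for a Vandermonde determinant at one place; compare \cite{Bak,Ben} and
\cite[\S\S4--5]{M1}.

\begin{lemma}\label{lem:vandermonde}
For every place $w$ and distinct $z_1,\dots,z_n\in\Kbar$,
$$\sum_{i\ne j}\log|z_i-z_j|_w\ \le\ 2n\sum_i\lambda_w(z_i)+2nd\,(1+\log_dn)\log R_w.$$
\end{lemma}

\begin{proof}
For $0\le m<n$ write $m=\sum_l\varepsilon_ld^l$ in base $d$, and let $B_m=\prod_l(f^l)^{\varepsilon_l}$. This polynomial is monic of
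degree $m$, so $\det(B_m(z_i))$ is the Vandermonde determinant of the $z_i$. By Lemma \ref{lem:local},
$\log|f^l(z)|_w\le d^l\lambda_w(z)+\log R_w$. Since $\sum_l\varepsilon_l\le d(1+\log_dn)$, it follows that
$$\log|B_m(z)|_w\ \le\ n\lambda_w(z)+d\,(1+\log_dn)\log R_w.$$
Expand the determinant, apply the ultrametric inequality, and multiply by $2$.
\end{proof}

In finite characteristic the logarithm of $n$ can be removed, because $f$ preserves a small disc around the origin.

\begin{lemma}\label{lem:finitechar}
If $b_1=0$, then for every place $w$ and distinct $z_1,\dots,z_n\in\Kbar$,
$$\sum_{i\ne j}\log|z_i-z_j|_w\ \le\ 2n\sum_i\lambda_w(z_i)+nd\log R_w.$$
\end{lemma}

\begin{proof}
Choose $u\in\Kbar$ with $|u|_w=R_w^{-d}$. If $|y|_w\le|u|_w$, then $|f(y)|_w\le R_w^d|y|_w^2\le|y|_w$. As $f$ is additive,
$\lambda_w(z+y)=\lambda_w(z)$ for such $y$ and all $z$.

Let $M\ge1$. Since $\Fbar$ is infinite, we can choose distinct $\zeta_1,\dots,\zeta_M\in\Fbar$, one after the other, so that no
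difference $\zeta_k-\zeta_l$ is the residue of one of those $(z_j-z_i)/u$ that are units at $w$. Then
$$|(z_i+\zeta_ku)-(z_j+\zeta_lu)|_w\ \ge\ |z_i-z_j|_w\qquad(i\ne j),$$
while for $i=j$ and $k\ne l$ the left side equals $|u|_w$. Lemma \ref{lem:vandermonde}, applied to the $nM$ points $z_i+\zeta_ku$,
gives
$$M^2\sum_{i\ne j}\log|z_i-z_j|_w-nM(M-1)\,d\log R_w\ \le\ 2nM^2\sum_i\lambda_w(z_i)+O(M\log M).$$
Divide by $M^2$ and let $M\to\infty$.
\end{proof}

Summing over the places gives the inequality that we shall use.

\begin{proposition}\label{prop:energy}
Every set $Z\subset\Kbar$ with $n\ge1$ elements satisfies
$$\EE(Z)\ \le\ 2n\sum_{z\in Z}\hh(z)+n\Lambda(n).$$
\end{proposition}

\begin{proof}
At $v$ we have $\lambda_v=\log^+|\cdot|_v$ and $\deg(v)\ge1$, so for $z\ne z'$
$$\log|z-z'|_v\ \le\ \lambda_v(z)+\lambda_v(z')-v^+(z-z').$$
Sum this over the pairs in $gZ$. At each $w\ne v$ apply to $gZ$ either Lemma \ref{lem:vandermonde} or, in finite
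characteristic, Lemma \ref{lem:finitechar}. Add these inequalities and integrate over $G$. The left side is zero by
\eqref{eq:product}, and Lemma \ref{lem:local} turns the local heights into $\hh$.
\end{proof}

\section{Local estimates at \texorpdfstring{$v$}{v}}\label{sec:local}

In this section we measure how fast $f$ contracts at $v$, deduce a congruence between its iterates, and relate valuations
to orbits of the inertia group.

Call $z\in\Kbar$ \emph{integral} if $v(z)\ge0$. In that case there is a unique constant $[z]\in\Fbar$ with $v(z-[z])>0$. Let
$I\subset G$ be the inertia group of $v$. It preserves $v$ and fixes $\Fbar$. Since $d$ is a power of $\#k_v$, the decomposition
group of $v$ contains an element $\sigma$ with $\sigma\xi=\xi^d$ for all $\xi\in\Fbar$. We fix such a $\sigma$. A Galois extension
$F/K$ is admissible exactly when $I$ acts trivially on $F$ and $\sigma|_F$ is central.

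The polynomial $f$ contracts the open unit disc and expands outside the closed one.

\begin{lemma}\label{lem:contract}
Let $z\in\Kbar$ and $n\ge0$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $v(z)\le0$, then $v(f(z))=d\,v(z)$. If $v(z)\ge0$, then $v(f(z))\ge\min\{d\,v(z),v(z)+1\}$. In particular $z$ is integral
if and only if $f(z)$ is.
\item If $v(z)\ge s\ge0$, then $v(f^n(z))\ge\min\{d^ns,1\}$.
\item If $v(z)\ge s$ with $0\le s\le1$, then $v(f^n(z))\ge(n+1)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $f$ is monic, $f(0)=0$ and $v(b_i)\ge1$. Parts (b) and (c) follow from it by induction on $n$. For
(c) one uses $\min\{d(n+1)s,(n+1)s+1\}\ge(n+2)s$.
\end{proof}

The next lemma is the congruence between iterates. As $f$ is additive, it holds point by point.

\begin{lemma}\label{lem:congruence}
Put $\psi_i=f^i\circ\sigma^{-i}$. Let $\xi\in\Fbar$ and $0\le s\le1$, and let $z,z'\in\Kbar$ satisfy $v(z-\xi)\ge s$ and
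$v(z'-\xi)\ge s$. Then
$$v\bigl(\psi_i(z)-\psi_j(z')\bigr)\ \ge\ (i+1)\,s\qquad(0\le i<j).$$
\end{lemma}

\begin{proof}
The maps $\psi_i$ are additive, and $\psi_j=\psi_i\circ\psi_{j-i}$ because $f$ commutes with $\sigma$. Put $l=j-i$. The coefficients
of $f^l-X^{d^l}$ have valuation at least $1$, and $(\sigma^{-l}\xi)^{d^l}=\xi$. Hence $v(\psi_l(\xi)-\xi)\ge1$. Lemma
\ref{lem:contract}(c) gives $v(\psi_l(z'-\xi))\ge s$. Therefore
$$z-\psi_l(z')=(z-\xi)-\psi_l(z'-\xi)-(\psi_l(\xi)-\xi)$$
has valuation at least $s$. Apply $\psi_i$ and use Lemma \ref{lem:contract}(c) again.
\end{proof}

Let $\kappa\ge0$ be the least integer such that every non-zero root of $f$ has valuation less than $\kappa+1$. Torsion points
of high level have small valuation.

\begin{lemma}\label{lem:torsion}
If $m\ge1$, $f^m(y)=0$ and $f^{m-1}(y)\ne0$, then $0<v(y)<d^{\,\kappa+1-m}$.
\end{lemma}

\begin{proof}
We have $v(y)>0$ by Lemma \ref{lem:contract}(a). By the same statement, once a valuation is at least $1$, each application of
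$f$ raises it by at least $1$. Suppose that $v(y)\ge d^{\kappa+1-m}$. If $m\ge\kappa+1$, Lemma \ref{lem:contract}(b) gives
$v(f^{m-1-\kappa}(y))\ge1$. If $m\le\kappa$, then $v(y)\ge\kappa+2-m\ge1$. In both cases $v(f^{m-1}(y))\ge\kappa+1$. This is
impossible, since $f^{m-1}(y)$ is a non-zero root of $f$.
\end{proof}

For $z\in\Kbar$ let $e(z)$ be the number of elements of the orbit $Iz$. Together with the inseparable degree, it bounds the
denominators of valuations.

\begin{lemma}\label{lem:inertia}
Let $P\ge1$ be a power of the characteristic of $K$ such that $z^P$ is separable over $K$. For every $\xi\in\Fbar$ with $\xi\ne z$,
$$v(z-\xi)\ \in\ \frac1{P\,e(z)}\,\ZZ.$$
In particular, if $z$ is integral, then $v(z'-[z])=v(z-[z])\ge1/(Pe(z))$ for all $z'\in Iz$.
\end{lemma}

\begin{proof}
The product $\prod_{z'\in Iz}(z'-\xi)^P$ is separable over $K$ and fixed by $I$. It therefore lies in the inertia field, whose
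value group is $\ZZ$. All the $z'-\xi$ have the same valuation, so the product has valuation $Pe(z)\,v(z-\xi)$.
\end{proof}

\section{Iterates with a constant number of conjugates}\label{sec:window}

In this section we apply the energy inequality to a union of twisted iterates of a point.

\subsection{Conjugates along the orbit}
Until the end of Proposition \ref{prop:explicit} we fix an admissible extension $F/K$ and a non-torsion point $x\in\Kbar$. Let
$D=NP$ be its degree over $F$, with $N$ the separable and $P$ the inseparable degree. Since $F/K$ is separable, $z^P$ is
separable over $K$ for all $z\in Gx$.

By an \emph{$F$-class} we mean an orbit of $\Aut(\Kbar/F)$ in $\Kbar$. This subgroup is normal in $G$ and contains $I$. Hence $G$
permutes the $F$-classes, and each of them is stable under $I$. Let $Y_n$ be the $F$-class of $f^n(x)$, and put $N_n=\#Y_n$, so
that $N_0=N$. For $g\in G$ and $m\le n$, the map $f^{n-m}\colon gY_m\to gY_n$ is equivariant under $\Aut(\Kbar/F)$. It is
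therefore onto, and all its fibres have $N_m/N_n$ elements.

Let $\beta$ be the proportion of integral points in $Gx$. By Lemma \ref{lem:contract}(a), the average over $g\in G$ of the
number of integral points of $gY_n$ is $\beta N_n$.

If few conjugates are integral, the height is already large.

\begin{lemma}\label{lem:nonintegral}
We have $\hh(x)\ge(1-\beta)/D$.
\end{lemma}

\begin{proof}
If $z\in Gx$ is not integral, then $\lambda_v(z)\ge-v(z)\ge1/(Pe(z))\ge1/D$, by Lemma \ref{lem:inertia} with $\xi=0$ and because
$e(z)\le N$. All the other terms in Lemma \ref{lem:local} are non-negative.
\end{proof}

After enough iterations, the factor $P$ in Lemma \ref{lem:inertia} disappears.

\begin{lemma}\label{lem:depth}
Suppose that $d^kN_k\ge D$. For every $g\in G$, each integral $z\in gY_k$ satisfies $v(z-[z])\ge1/e(z)$.
\end{lemma}

\begin{proof}
Write $z=f^k(y)$ with $y\in gY_0$, which is integral. The map $f^k\colon Iy\to Iz$ has fibres of at most $N/N_k$ elements, since
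$Iy\subset gY_0$. So $Pe(y)\le De(z)/N_k\le d^ke(z)$, and Lemma \ref{lem:inertia} gives $v(y-[y])\ge d^{-k}/e(z)$. By additivity
and Lemma \ref{lem:contract}(b),
$$v\bigl(z-f^k([y])\bigr)\ \ge\ 1/e(z).$$
Moreover $v(f^k([y])-[y]^{d^k})\ge1$ by \eqref{eq:H}. Thus $[z]=[y]^{d^k}$, and the claim follows.
\end{proof}

\subsection{The twisted iterates}
We now compare Lemma \ref{lem:congruence} with Proposition \ref{prop:energy} along $L+1$ steps.

\begin{proposition}\label{prop:window}
Suppose that $\beta\ge1/2$, that $d^kN_k\ge D$, and that $N_n=N_k$ for all $n\ge k$. Then for every integer $L\ge1$,
$$4\,d^{\,k+L}N_k\,\hh(x)\ \ge\ \frac{L(L+2)}6-\Lambda\bigl((L+1)N\bigr).$$
\end{proposition}

\begin{proof}
For $0\le i\le L$ put $Z_i=\psi_i(Y_k)=\sigma^{-i}Y_{k+i}$. This set has $N_k$ elements, all of height $d^{k+i}\hh(x)$. As
$\hh(x)>0$, the $Z_i$ are disjoint. Their union $Z$ has $(L+1)N_k$ elements, whose heights add up to at most
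$2N_kd^{k+L}\hh(x)$. Since $\Lambda$ is non-decreasing, Proposition \ref{prop:energy} gives
\begin{equation}\label{eq:upper}
\EE(Z)\ \le\ (L+1)N_k\Bigl(4\,d^{\,k+L}N_k\,\hh(x)+\Lambda\bigl((L+1)N\bigr)\Bigr).
\end{equation}

For the lower bound, fix $g\in G$. Because $\sigma|_F$ is central, $g\sigma^{-i}$ and $\sigma^{-i}g$ agree on $F$, so they act in the
same way on $F$-classes. Hence $gZ_i=\psi_i(gY_k)$. The two sets $gY_k$ and $gZ_i$ have the same size, so $\psi_i$ is a
bijection between them.

Let $z\in gY_k$ be integral. Its orbit $Iz$ lies in $gY_k$. By Lemma \ref{lem:depth}, every $z'\in Iz$ satisfies
$v(z'-[z])=v(z-[z])\ge1/e(z)$. Lemma \ref{lem:congruence}, with $s=1/e(z)$, gives
$$\sum_{z'\in Iz}v\bigl(\psi_i(z)-\psi_j(z')\bigr)\ \ge\ i+1\qquad(0\le i<j\le L).$$
Distinct quadruples $(i,j,z,z')$ give distinct pairs of points of $gZ$, and each of these pairs also occurs in the opposite
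order. Summing, and then averaging over $g$, we find
$$\EE(Z)\ \ge\ 2\beta N_k\sum_{i=0}^L(i+1)(L-i)\ \ge\ N_k\,\frac{L(L+1)(L+2)}6.$$
Compare this with \eqref{eq:upper} and divide by $(L+1)N_k$.
\end{proof}

\section{Drops in the number of conjugates}\label{sec:drop}

In this section we control the factor $d^kN_k$ of Proposition \ref{prop:window}, by the clustering argument of
\cite[\S8]{M1}. We fix $m\ge1$ with $N_m<N_{m-1}$.

Such a drop forces half of the integral conjugates of $x$ to be highly ramified.

\begin{lemma}\label{lem:half}
For every $g\in G$, at least half of the integral points $z\in gY_0$ satisfy
\begin{equation}\label{eq:ramified}
P\,e(z)\ >\ d^{\,m-\kappa-1}.
\end{equation}
\end{lemma}

\begin{proof}
The set of integral points of $gY_0$ is a union of fibres of $f^m\colon gY_0\to gY_m$. Let $z\ne z'$ lie in one such fibre, and
suppose that both violate \eqref{eq:ramified}. Then $f^m(z-z')=0$, so $v(z-z')>0$ and $[z]=[z']$. By Lemma \ref{lem:inertia},
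both $z-[z]$ and $z'-[z]$ have valuation at least $d^{\kappa+1-m}$, and so does $z-z'$. Lemma \ref{lem:torsion} now shows that
$f^{m-1}(z)=f^{m-1}(z')$.

Thus the points of the fibre that violate \eqref{eq:ramified} lie in a single fibre of $f^{m-1}$. Each fibre of $f^m$ consists
of $N_{m-1}/N_m\ge2$ fibres of $f^{m-1}$, all of the same size.
\end{proof}

The inertia orbits of these points make the energy of $Y_m$ large.

\begin{proposition}\label{prop:drop}
If $\beta\ge1/2$ and $N_m<N_{m-1}$, then
$$\hh(x)\ \ge\ \frac1{8\,d^{\,\kappa+1}D}-\frac{\Lambda(N)+1}{2\,d^{\,m}N_m}.$$
\end{proposition}

\begin{proof}
Let $t(y)=\min\{v^+(y),1\}$, so that $t(0)=1$, and consider
$$\Sigma=\int_G\ \sum_{z,z'\in gY_0}t\bigl(f^m(z)-f^m(z')\bigr)\,dg.$$
Let $z\in gY_0$ be integral and satisfy \eqref{eq:ramified}. For $z'\in Iz$ we have $v(z-z')\ge1/(Pe(z))$ by Lemma
\ref{lem:inertia}. By Lemma \ref{lem:contract}(b), the terms with $z'\in Iz$ add up to at least
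$$e(z)\min\Bigl\{\frac{d^m}{Pe(z)},1\Bigr\}=\min\Bigl\{\frac{d^m}P,\,e(z)\Bigr\}\ \ge\ \frac{d^{\,m-\kappa-1}}P.$$
By Lemma \ref{lem:half}, the average number of such $z$ is at least $\beta N/2\ge N/4$. Hence $\Sigma\ge Nd^{m-\kappa-1}/(4P)$.

On the other hand, each pair of points of $gY_m$ comes from $(N/N_m)^2$ pairs in $gY_0$. Separating the diagonal of $gY_m$ and
using Proposition \ref{prop:energy},
$$\Sigma\ \le\ \frac{N^2}{N_m^2}\bigl(\EE(Y_m)+N_m\bigr)\ \le\ N^2\Bigl(2d^m\hh(x)+\frac{\Lambda(N)+1}{N_m}\Bigr).$$
Compare the two bounds, divide by $2N^2d^m$, and recall that $D=NP$.
\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:rel}}\label{sec:proof}

In this section we combine the last two propositions into one explicit bound, and then choose $L$.

\begin{proposition}\label{prop:explicit}
Assume \eqref{eq:H}. Let $F/K$ be admissible, and let $x$ be a non-torsion point of degree $D$ and separable degree $N$ over
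$F$. If the integer $L\ge1$ satisfies
\begin{equation}\label{eq:L}
L(L+2)\ \ge\ 12\,\Lambda\bigl((L+1)N\bigr)+6,
\end{equation}
then
$$\hh(x)\ \ge\ \frac1{32\,d^{\,\kappa+L+1}D}.$$
\end{proposition}

\begin{proof}
We may assume that $\hh(x)<1/(16d^{\kappa+1}D)$. Then $\beta\ge1/2$ by Lemma \ref{lem:nonintegral}. The sequence $(N_n)$ is
non-increasing, so there is a least $m\ge0$ from which it is constant. Let $k\ge m$ be least with $d^kN_k\ge D$. We claim that
\begin{equation}\label{eq:cost}
d^kN_k\ \le\ 8\,d^{\,\kappa+1}\bigl(\Lambda(N)+1\bigr)D.
\end{equation}
If $k>m$, then $d^kN_k<dD$ by the minimality of $k$. If $k=m=0$, then $d^kN_k=N\le D$. If $k=m\ge1$, then $N_m<N_{m-1}$, and
Proposition \ref{prop:drop} together with our assumption on $\hh(x)$ gives
$$\frac{\Lambda(N)+1}{2\,d^mN_m}\ >\ \frac1{16\,d^{\,\kappa+1}D}.$$
So \eqref{eq:cost} holds in all cases.

By Proposition \ref{prop:window} and \eqref{eq:L}, we have $4d^{k+L}N_k\,\hh(x)\ge\Lambda(N)+1$. Inserting \eqref{eq:cost}
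finishes the proof.
\end{proof}

We also need to know that the field named in Theorem \ref{thm:rel} is admissible.

\begin{lemma}\label{lem:admissible}
Assume \eqref{eq:H}. The following extensions of $K$ are admissible: every abelian extension unramified at $v$; the field
$K(\phi[b])$ generated by the roots of $\phi_b$, for every $b\in A$ with $aA+bA=A$; and every compositum of admissible
extensions.
\end{lemma}

\begin{proof}
The first and last claims are immediate from the definition. Let $b$ be as stated. Then $\phi_b'(0)\ne0$. This is clear in
generic characteristic, and in finite characteristic it follows from $\phi_a'(0)=0$ and $aA+bA=A$. So $K(\phi[b])/K$ is Galois.

The map $f$ permutes the finite set $\phi[b]\setminus\{0\}$. By Lemma \ref{lem:contract}(a), $f$ strictly increases finite positive
valuations and strictly decreases negative ones, so every point of this set has valuation $0$. Reduction at $v$ is
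therefore injective on the group $\phi[b]$. For $y\in\phi[b]$ and $\gamma\in I$, the points $\gamma y$ and $y$ have the same
reduction, and so do $\sigma y$ and $f(y)$. Hence $I$ acts trivially on $\phi[b]$, and $\sigma$ acts as $f$, which commutes with
$G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rel}]
By Lemma \ref{lem:normal}, Theorem \ref{thm:main} follows from the case $F=K$ of Theorem \ref{thm:rel}. The last sentence of
Theorem \ref{thm:rel} is Lemma \ref{lem:admissible}. It remains to choose $L$ in Proposition \ref{prop:explicit}.

In finite characteristic $\Lambda$ is constant, so one value of $L$ satisfies \eqref{eq:L} for all $N$. This proves (ii), and
hence (i), in that case.

In generic characteristic, choose an integer $L_0\ge1$ such that
$$L^2/2\ \ge\ 6+24dH\bigl(1+\log_d(L+1)\bigr)\qquad\text{for all }L\ge L_0.$$
Then $L=L_0+\lceil\sqrt{48dH\log_dN}\,\rceil$ also satisfies $L^2/2\ge24dH\log_dN$, and adding the two inequalities gives
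\eqref{eq:L}. This proves (i), with $c_1=1/(32d^{\,\kappa+L_0+2})$ and any $c_2\ge\sqrt{48dH\log d}$.
\end{proof}

\section{Examples and explicit constants}\label{sec:examples}

In this section we exhibit supersingular places and work out the constants for one family. Throughout, $A=\FF_q[T]$,
$K=\FF_q(T)$, and $\wp$ denotes a monic irreducible element of $A$.

\subsection{Modules with a supersingular place}
The first criterion applies in every rank.

\begin{lemma}\label{lem:criterion}
Let $\phi_T=T+g_1\tau+\dots+g_r\tau^r$ with $g_i\in A$. Suppose that $\wp$ divides $g_1,\dots,g_{r-1}$ but not $g_r$, and that
$\deg\wp$ is prime to $r$. Then $\phi$ is supersingular at $\wp$.
\end{lemma}

\begin{proof}
The reduction $\bar\phi$ is a Drinfeld module of rank $r$ and characteristic $\wp$. So $\bar\phi_\wp$ has degree $r\deg\wp$ in
$\tau$, and its lowest term has degree $s\deg\wp$, where $1\le s\le r$ is the height of $\bar\phi$ \cite[\S4.5]{Gos}. Now $\bar\phi_T$
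is a polynomial in $\tau^r$, and hence so is $\bar\phi_\wp$. Thus $r$ divides $s\deg\wp$, which forces $s=r$.
\end{proof}

In characteristic two there is a module of rank two that is supersingular at every finite place; see also Schweizer
\cite{Sch}. Every module of rank two over $K$ meets it somewhere.

\begin{lemma}\label{lem:even}
If $q$ is even, every module $\phi_T=T+g\tau+\Delta\tau^2$ over $K$ has a potentially supersingular place.
\end{lemma}

\begin{proof}
Let $S=\sqrt T$ and $u_0=S+S^q$. Let $C$ be the Carlitz $\FF_q[S]$-module, $C_S=S+\tau$. Its restriction $\phi^0$ to $A$ is given by
$\phi^0_T=T+u_0\tau+\tau^2$. Each $\wp$ is the square of a monic irreducible $\pi\in\FF_q[S]$ of the same degree, and
$C_\pi\equiv\tau^{\deg\wp}\pmod\pi$ \cite[Ch.~3]{Gos}. So $\phi^0_\wp\equiv\tau^{2\deg\wp}$ at every place above $\wp$.

Write $j=g^{q+1}/\Delta=b/c$ with $b,c\in A$ coprime. The polynomial
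$$b^2+c^2(T+T^q)^{q+1}=c^2\bigl(j+u_0^{q+1}\bigr)^2$$
has derivative $c^2(T+T^q)^q\ne0$ with respect to $T$. It is therefore non-constant and has a prime factor $\wp$. This factor
does not divide $c$, since $b$ and $c$ are coprime. Hence $j\equiv u_0^{q+1}$ at a place $v$ of $\Kbar$ above $\wp$, and some root $u$
of $X^{q+1}-j$ satisfies $u\equiv u_0$ at $v$.

The module $\phi^1_T=T+u\tau+\tau^2$ has the same $j$-invariant as $\phi$, so it is isomorphic to $\phi$ over a finite extension of
$K$. Finally $\phi^1_\wp\equiv\phi^0_\wp\equiv\tau^{2\deg\wp}$ at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Part (i) follows from Lemma \ref{lem:even} and Theorem \ref{thm:main}. For (ii), by Lemma \ref{lem:criterion} it is enough that
some $\wp$ of odd degree divides $g$ but not $\Delta$. Let $\mathcal P$ be a finite set of primes of odd degree. By the Chinese
remainder theorem, the pairs for which no $\wp\in\mathcal P$ has this property have density
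$$\prod_{\wp\in\mathcal P}\bigl(1-q^{-\deg\wp}+q^{-2\deg\wp}\bigr).$$
The number of primes of degree $n$ is asymptotic to $q^n/n$, so $\sum q^{-\deg\wp}$ diverges over the primes of odd degree. The
product can thus be made arbitrarily small.
\end{proof}

\subsection{Explicit constants}
For the family of Theorem \ref{thm:example}, all the quantities in Proposition \ref{prop:explicit} can be read off from the
coefficients.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Condition \eqref{eq:H} holds with $a=T$, $v=\ord_T$ and $f=X^d+TX^q+TX$. The polynomial $f/X$ is Eisenstein of degree
$d-1\ge3$, so its roots have valuation $1/(d-1)$ and $\kappa=0$. Only the infinite place contributes to $H$, and $H=1/(d-q)$.
Hence $dH\le2$ and $\Lambda(n)\le4(1+\log_dn)$.

Put $u=\lceil7\sqrt{\log_dD}\,\rceil$ and $L=u+11$. As $d\ge4$, we have $\log_d(L+1)\le\log_4(u+12)\le1.8+u/12$. Therefore
\begin{align*}
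12\,\Lambda\bigl((L+1)N\bigr)+6\ &\le\ 54+48\log_d(L+1)+48\log_dD\\
&\le\ u^2+4u+141\ \le\ (u+11)(u+13),
\end{align*}
which is \eqref{eq:L}. Apply Proposition \ref{prop:explicit} with $F=K$, and note that $\kappa+L+1\le13+7\sqrt{\log_dD}$.
\end{proof}

\end{document}
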